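\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Ethree}{\mathbb E_0^{\mathbb N}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\diam}{diam}

\title{A one-orbit proof of the $\Ethree$-dichotomy for tsi Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greb\'ik proved that if a Borel orbit equivalence relation of a tsi Polish group is classifiable by countable structures, then either it is essentially countable or $\Ethree$ Borel reduces to it, and that the first case holds exactly when the action has a bounded Polish topology.
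We give a short proof.
After one change of topology, a failure of essential countability is witnessed by a single point, and a Glimm--Effros construction around that point gives the reduction.
No $\mathbb G_0$-dichotomy, turbulence theory or effective descriptive set theory is needed, and the non-archimedean case is not assumed.
\end{abstract}

\section{Introduction}

A Borel equivalence relation is \emph{essentially countable} if it is Borel reducible to a Borel equivalence relation with countable classes.
Among relations that are classifiable by countable structures, the standard example without this property is $\Ethree$, the countable power of eventual equality of binary sequences.
It is natural to ask when $\Ethree$ is the only obstruction.

Hjorth and Kechris \cite[Theorem~8.1]{HK} showed that it is the only one for Borel orbit equivalence relations of non-archimedean \emph{tsi} Polish groups.
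Here tsi means that the group has a compatible two-sided invariant metric.
Miller \cite{Miller} gave a classical proof, based on a new variant of the $\mathbb G_0$-dichotomy.
Greb\'ik \cite{Grebik} extended the result to all tsi Polish groups, under the assumption of classification by countable structures, and added a topological criterion.
A compatible Polish topology that makes an action $G\curvearrowright X$ continuous is \emph{$G$-bounded} if for each $x\in X$ some neighborhood $V$ of $1_G$ satisfies $\overline{Vx}\subseteq Gx$.
The main result of \cite{Grebik}, stated there as Theorems~1.4 and~7.1, is the following.

\begin{theorem}[Greb\'ik]\label{thm:main}
Let a tsi Polish group $G$ act in a Borel way on a standard Borel space $X$, and assume that the orbit equivalence relation $E^X_G$ is Borel and classifiable by countable structures.
Then the following are equivalent:
\begin{enumerate}
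\item[(1)] $E^X_G$ is essentially countable,
\item[(2)] the action admits a $G$-bounded topology,
\item[(3)] $\Ethree\not\le_B E^X_G$.
\end{enumerate}
The topology in (2) can be taken finer than any given compatible Polish topology that makes the action continuous.
\end{theorem}

The proof in \cite{Grebik} applies two $\mathbb G_0$-type dichotomies, one for hypergraphs and one from \cite{Miller}.
It then refines the resulting homomorphisms three times, and it uses the turbulence of $c_0$-equalities and of relations given by submeasures.
The proof below avoids all of these steps.
Apart from classical descriptive set theory, it quotes two textbook facts about Polish group actions, both of which are also used in \cite{Grebik}.

\subsection{High-level overview of the arguments}

Fix a two-sided invariant compatible metric $d$ on $G$ and put
\[
\rho(x,y)=\inf\{d(g,1_G):gx=y\}\in[0,\infty].
\]
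The group acts on $(X,\rho)$ by isometries.
Although $\rho$ is only a Borel function of two variables, we shall essentially need it only through the one-variable functions
\[
\ell_g(x)=\rho(x,gx),\qquad g\in G.
\]
The key observation is that a single change of topology makes all of them continuous while keeping the action continuous.
We call such a topology \emph{adapted}.
In an adapted topology, a strict inequality for $\ell_g$ at one point holds on a neighborhood, and so it survives the passage to the limit in a Cantor scheme.
This is what replaces the graph dichotomies and the refinements.

We compare the topology with $\rho$ in two ways.
A \emph{$\delta$-chain} is a finite sequence $z_0,\dots,z_p$ with $\rho(z_i,z_{i+1})<\delta$ for all $i<p$.
A set is \emph{$(\epsilon,\delta)$-grainy} if every $\delta$-chain in it satisfies $\rho(z_0,z_p)\le\epsilon$.

\begin{definition}
A point $x\in X$ is
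\begin{itemize}
\item \emph{stormy} if for every $\delta>0$ there is $\eta>0$ such that each neighborhood of $x$ contains a point $y$ with $\eta<\rho(x,y)<\delta$,
\item \emph{grainy} if for every $\epsilon>0$ there are $\delta>0$ and an open set $U\ni x$ such that $U\cap\overline{Gx}$ is $(\epsilon,\delta)$-grainy.
\end{itemize}
\end{definition}

The implication (3)$\Rightarrow$(1) is immediate from the next statement.

\begin{theorem}\label{thm:points}
Let $G$ be a tsi Polish group and let $X$ be a Polish $G$-space such that $E^X_G$ is Borel and the topology is adapted.
\begin{enumerate}
\item[(a)] If no point is stormy, then $E^X_G$ is essentially countable.
\item[(b)] If $E^X_G$ is classifiable by countable structures, then every point is grainy.
\item[(c)] If some point is both stormy and grainy, then $\Ethree\le_B E^X_G$.
\end{enumerate}
\end{theorem}

Several ingredients come from earlier work.
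Stormy actions were introduced by Hjorth \cite{HjorthStormy} as the obstruction to essential countability (see also \cite{KMPZ}), and (a) is a pointwise form of his idea for tsi groups.
The selection procedure in its proof is modeled on \cite[Proposition~2.3]{Miller}.
Graininess of points is a local version of Property (IC) from \cite{Grebik}, and the name comes from \cite[Chapter~15]{Kanovei}.
The second step in the proof of (b) is a case of Hjorth's orbit continuity lemma \cite[Lemma~3.17]{HjorthBook}.
The Cantor scheme in (c) is the usual Glimm--Effros one, see \cite[Section~3.4]{BK}.
The use of graininess to sum over columns follows \cite[Section~7]{Grebik}.
The concluding Mycielski-type lemma is a version of \cite[Lemma~3.6]{Miller}, see also \cite{Shani}.
We prove everything that we need from this list.
The contribution of this paper is the reduction to one point by means of an adapted topology, together with the direct proof of (b), which inverts the classifying map instead of constructing a turbulent action.

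\section{Preliminaries}

We use the following results from \cite{Kechris} freely: the continuity of Borel maps on a dense $G_\delta$ set (8.38), the Kuratowski--Ulam theorem (8.41), the closure of Borel sets and of analytic sets under the category quantifiers $\exists^*$ and $\forall^*$ (16.1 and 29.22), the uniformization theorems of Jankov--von Neumann (18.1) and Lusin--Novikov (18.10), and the Baire property of analytic sets (21.6).

\subsection{Polish $G$-spaces}

Let a Polish group $G$ act in a Borel way on a standard Borel space $X$.
We write $E=E^X_G$ and $[x]=Gx$, and we fix a countable dense set $\Gamma\subseteq G$.
A \emph{$G$-Polish topology} is a compatible Polish topology on $X$ for which the action is continuous.
With such a topology, $X$ is a \emph{Polish $G$-space}.
For $A\subseteq X$ and open $W\subseteq G$, the Vaught transform is
\[
A^{\triangle W}=\{x\in X:\exists^*g\in W\ \ gx\in A\}.
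\]
The two facts that we quote are due to Becker and Kechris, with a refinement by Hjorth.

\begin{theorem}[{\cite[Theorem~5.2.1]{BK}, \cite[Lemma~4.3.2 and Theorem~4.3.3]{Gao}}]\label{thm:top}
There is a $G$-Polish topology on $X$.
Given one, and given countably many Borel sets $A_i\subseteq X$, there is a finer $G$-Polish topology in which $A_i^{\triangle W}$ is open for every $i$ and every open $W\subseteq G$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~7.1.2]{BK}}]\label{thm:borel}
If $E$ is Borel, then $\{(x,y):y\in Wx\}$ is Borel for every open $W\subseteq G$.
\end{theorem}

\subsection{Borel reducibility}

We write $E\le_B F$ if there is a Borel map $f$ with $x\mathrel Ey\Leftrightarrow f(x)\mathrel Ff(y)$.
The relation $E$ is \emph{classifiable by countable structures} if $E\le_B E^Y_{S_\infty}$ for a Borel action of $S_\infty$ on a standard Borel space $Y$.

Partition $\N$ into infinite sets $N_k$, $k\in\N$, with $\min N_k\ge k$.
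Let $k(n)$ be the index with $n\in N_{k(n)}$, and put $N_{<k}=\bigcup_{j<k}N_j$.
We regard $\Ethree$ as the relation on $2^\N$ that holds between two sequences when they differ at only finitely many places of each $N_k$.
We also use the closed equivalence relations
\[
D_k=\{(a,b)\in2^\N\times2^\N:a\res N_{<k}=b\res N_{<k}\}.
\]

\subsection{Tsi Polish groups}\label{sec:tsi}

Suppose that $G$ is tsi and $E$ is Borel.
The invariant metric $d$ is complete \cite[Corollary~1.2.2]{BK}.
Put $V_\epsilon=\{g:d(g,1_G)<\epsilon\}$ and $B(x,\epsilon)=V_\epsilon x=\{y:\rho(x,y)<\epsilon\}$.
By Theorem~\ref{thm:borel}, $\rho$ is Borel.
It is a metric with values in $[0,\infty]$ that is finite exactly on $E$.
The invariance of $d$ gives
\[
\rho(gx,gy)=\rho(x,y)\qquad\text{and}\qquad\rho(gx,hx)\le d(g,h).
\]
In particular, $\Gamma x$ is $\rho$-dense in $[x]$.
Convergence in $\rho$ implies convergence in every $G$-Polish topology, so open sets are $\rho$-open.
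Each orbit is $\rho$-complete.
Indeed, if $x_{n+1}=v_nx_n$ with $v_n\in V_{2^{-n}}$, then the products $v_n\cdots v_0$ converge to some $g\in G$, and $\rho(x_n,gx_0)\to0$.
The symbol $\diam$ always refers to $\rho$, while topological terms without a prefix refer to the Polish topology.

\begin{lemma}\label{lem:adapted}
There is an adapted topology, that is, a $G$-Polish topology in which $\ell_g(x)=\rho(x,gx)$ is continuous in $x$ for every $g\in G$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:top} to the Borel sets $\ell_\gamma^{-1}(J)$, where $\gamma\in\Gamma$ and $J$ is an open interval with rational endpoints.
Since $\gamma$ is an isometry,
\[
|\ell_\gamma(x)-\ell_\gamma(y)|\le\rho(x,y)+\rho(\gamma x,\gamma y)=2\rho(x,y)
\]
whenever $x\mathrel Ey$.
Hence for every $\epsilon>0$ the open set $(\ell_\gamma^{-1}(J))^{\triangle V_\epsilon}$ contains $\ell_\gamma^{-1}(J)$, and $\ell_\gamma$ maps it into the $2\epsilon$-neighborhood of $J$.
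So $\ell_\gamma$ is continuous.
As $|\ell_g-\ell_\gamma|\le d(g,\gamma)$, every $\ell_g$ is a uniform limit of continuous functions.
\end{proof}

\section{$G$-bounded topology}

This section proves (1)$\Rightarrow$(2) and (2)$\Rightarrow$(3).
Here $G$ can be any Polish group.
The first argument is a standard Vaught transform computation, compare \cite[Section~2]{Allison}.
The second is close in spirit to the criterion for non-essential countability in \cite{KMPZ}.

\begin{proposition}\label{prop:bounded}
If $E$ is essentially countable, then every $G$-Polish topology has a $G$-bounded refinement.
\end{proposition}

\begin{proof}
Let $f:X\to Y$ be a Borel reduction of $E$ to a countable Borel equivalence relation on a Polish space $Y$.
Apply Theorem~\ref{thm:top} to the sets $f^{-1}(O)$, where $O$ ranges over a countable base of $Y$.

Fix $x\in X$.
As $f([x])$ is countable, there is $y\in f([x])$ such that $\{g:f(gx)=y\}$ is comeager in a set of the form $WV$, where $W$ is nonempty and open and $V$ is an open neighborhood of $1_G$.
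Put
\[
K=\{z\in X:\forall^*g\in W\ \ f(gz)=y\}.
\]
Then $Vx\subseteq K$, and $K\subseteq[x]$ because $f$ is a reduction.
The complement of $K$ is the union of the sets $(f^{-1}(O))^{\triangle W}$ over the basic $O$ with $y\notin O$.
So $K$ is closed, and $\overline{Vx}\subseteq[x]$.
\end{proof}

\begin{proposition}\label{prop:noE3}
If $X$ has a $G$-bounded topology, then $\Ethree\not\le_B E$.
\end{proposition}

\begin{proof}
Suppose that $\varphi:2^\N\to X$ is a Borel reduction.
It is continuous on a dense $G_\delta$ set $C$.
The relation $\Ethree$ is induced by the Polish group $\Lambda=\prod_k\bigoplus_{N_k}\mathbb Z/2\mathbb Z$, a product of countable discrete groups, acting by addition.
Let $\Lambda_k$ be the open subgroup of elements that vanish on $N_{<k}$.
By Kuratowski--Ulam, there is $c\in2^\N$ such that $\lambda+c\in C$ for comeager many $\lambda\in\Lambda$.

Choose a neighborhood $V$ of $1_G$ with $\overline{V\varphi(c)}\subseteq[\varphi(c)]$.
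The orbit $[\varphi(c)]$ is the union of the countably many closed sets $\gamma\overline{V\varphi(c)}$, $\gamma\in\Gamma$.
For one of them, say $K$, we have $\lambda+c\in C\cap\varphi^{-1}(K)$ for comeager many $\lambda$ in some coset $\lambda_0+\Lambda_k$.
The image of this coset under the continuous map $\lambda\mapsto\lambda+c$ is dense in the $D_k$-class $Q$ of $\lambda_0+c$.
So the $G_\delta$ set $C\cap\varphi^{-1}(K)$ is dense, and hence comeager, in $Q$.
But it is contained in the $\Ethree$-class of $c$, which is meager in $Q$.
\end{proof}

\section{Stormy points}

From now on $G$ is tsi, $E$ is Borel, and $X$ carries an adapted topology with a countable base $(O_i)_{i\in\N}$.

Call $x$ \emph{$\delta$-tame} if $x$ has open neighborhoods $U$ with $\diam(U\cap B(x,\delta))$ arbitrarily small.
A point is stormy exactly when it is not $\delta$-tame for any $\delta>0$.
Since $G$ acts by homeomorphisms that preserve $\rho$, the set of $\delta$-tame points is $G$-invariant.

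For open $U$, the set $U\cap B(x,\delta)$ is $\rho$-open, so $\Gamma x$ is $\rho$-dense in it.
Therefore its diameter, and whether it is empty, depend on $x$ in a Borel way.
In particular, the set of $\delta$-tame points is Borel.

\begin{proof}[Proof of Theorem~\ref{thm:points}(a)]
We construct a Borel map $s:X\to X$ with $s(x)\in[x]$ that takes countably many values on each orbit.

Given $x$, take the first pair $(U,\delta)$, in a fixed enumeration of the pairs of a basic open set and a positive rational, such that
\[
x\in U,\qquad x\text{ is $2\delta$-tame},\qquad\diam(U\cap B(x,2\delta))<\delta.
\]
Such a pair exists because $x$ is not stormy.
Put $K_0(x)=U\cap B(x,\delta)=U\cap B(x,2\delta)$.
If $x'$ has the same pair and $\rho(x,x')<\delta$, then $K_0(x')\subseteq U\cap B(x,2\delta)=K_0(x)$, and by symmetry the two sets are equal.
Since orbits are $\rho$-separable, $K_0$ takes countably many values on each orbit.

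Let $K_{n+1}(x)=K_n(x)\cap O_i$, where $i$ is least such that this set is nonempty and has diameter at most $2^{-n}$.
There is such an $i$, because any $y\in K_n(x)$ is $2\delta$-tame and satisfies $K_n(x)\subseteq B(y,\delta)$.
By completeness, the sets $K_n(x)$ shrink in $\rho$ to a point $s(x)\in[x]$, which depends only on the set $K_0(x)$.
Each $K_n(x)$ is the intersection of $B(x,\delta)$ with finitely many basic open sets, so all choices are Borel in $x$.
If $\gamma_n(x)$ is the first element of $\Gamma$ that moves $x$ into $K_n(x)$, then $s(x)=\lim_n\gamma_n(x)x$.
Thus $s$ is Borel.

The set $C=\{z:\exists^*g\in G\ \ s(gz)=z\}$ is Borel.
Its intersection with an orbit $[x]$ is contained in the countable set $s([x])$, and is nonempty by the Baire category theorem.
Lusin--Novikov uniformization of $E\cap(X\times C)$ now gives a Borel reduction of $E$ to the countable Borel equivalence relation $E\res C$.
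\end{proof}

\section{Grainy points}

In an adapted topology it is enough to check graininess generically.

\begin{lemma}\label{lem:generic}
Let $x\in X$ and $Z=\overline{[x]}$.
Suppose that an $(\epsilon,\delta)$-grainy set $A\subseteq Z$ is comeager in a nonempty relatively open set $U\subseteq Z$.
Then $x$ has an $(\epsilon,\delta)$-grainy open neighborhood in $Z$.
\end{lemma}

\begin{proof}
Write a given $\delta$-chain in $U$ as $g_0z_0,\dots,g_pz_0$, with $g_0=1_G$ and $g_{i+1}g_i^{-1}\in V_\delta$.
For comeager many $z$ in the neighborhood $\bigcap_ig_i^{-1}U$ of $z_0$ in $Z$, the $\delta$-chain $g_0z,\dots,g_pz$ lies in $A$, and so $\ell_{g_p}(z)\le\epsilon$.
By continuity, $\ell_{g_p}(z_0)\le\epsilon$.
Thus $U$ is $(\epsilon,\delta)$-grainy, and so are its translates.
One of them contains $x$, since $[x]$ is dense in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}(b)]
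Fix $x\in X$ and $\epsilon>0$.
We work in the Polish $G$-space $Z=\overline{[x]}$.
Let $f:Z\to Y$ be a Borel reduction of $E\res Z$ to $E^Y_{S_\infty}$.
We find an equivalence relation $F$ on $Z$ that, generically on some open set, has small classes and contains all $\rho$-close pairs.

\medskip
{\bf (I)}.
By the Jankov--von Neumann theorem, there is a $\sigma(\mathbf\Sigma^1_1)$-measurable map $h:S_\infty f(Z)\to Z$ with $f(h(y))\in S_\infty y$ for all $y$ in its domain.
Since $f$ is a reduction, $h(\sigma f(z))\in[z]$ for all $\sigma\in S_\infty$ and $z\in Z$.
Hence the sets
\[
M_\gamma=\{(\sigma,z):\rho\bigl(h(\sigma f(z)),\gamma z\bigr)<\epsilon/2\},\qquad\gamma\in\Gamma,
\]
cover $S_\infty\times Z$.
They belong to $\sigma(\mathbf\Sigma^1_1)$, so they have the Baire property.
Thus some $M_\gamma$ is comeager in a set $\sigma_0H\times U_0$, where $H$ is an open subgroup of $S_\infty$ and $U_0\subseteq Z$ is nonempty and open.
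By Kuratowski--Ulam,
\[
A=\{z\in U_0:\forall^*\sigma\in\sigma_0H\ \ (\sigma,z)\in M_\gamma\}
\]
is comeager in $U_0$.
Define an analytic equivalence relation on $Z$ by
\[
z\mathrel Fz'\iff f(z')\in Hf(z).
\]

Suppose that $z,z'\in A$ and $f(z')=\pi f(z)$ with $\pi\in H$.
The map $\sigma\mapsto\sigma\pi$ is a homeomorphism of $\sigma_0H$, so there is $\sigma$ such that both $(\sigma,z')$ and $(\sigma\pi,z)$ lie in $M_\gamma$.
The point $h(\sigma f(z'))=h(\sigma\pi f(z))$ is then within $\epsilon/2$ of both $\gamma z'$ and $\gamma z$.
As $\gamma$ is an isometry, we have shown that
\begin{equation}\label{eq:small}
z,z'\in A\ \text{ and }\ z\mathrel Fz'\quad\Longrightarrow\quad\rho(z,z')<\epsilon.
\end{equation}

\medskip
{\bf (II)}.
For rational $\delta>0$, consider the analytic set
\[
P_\delta=\{z\in Z:\forall^*v\in V_\delta\ \ (vz)\mathrel Fz\}.
\]
If $z,z'\in P_\delta$ and $z'=vz$ with $v\in V_\delta$, then a generic $w$ in the nonempty open set $V_\delta\cap V_\delta v$ makes $wz=(wv^{-1})z'$ an $F$-equivalent of both $z$ and $z'$.
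Hence
\begin{equation}\label{eq:open}
z,z'\in P_\delta\ \text{ and }\ \rho(z,z')<\delta\quad\Longrightarrow\quad z\mathrel Fz'.
\end{equation}

We claim that $P=\bigcup_\delta P_\delta$ is comeager in $Z$.
Fix $z\in Z$.
Since $H$ has countable index, $[z]$ meets only countably many $F$-classes.
Their preimages under $g\mapsto gz$ partition $G$ into countably many sets with the Baire property.
For comeager many $g$, the piece containing $g$ is comeager in some neighborhood $V_\delta g$, which means that $gz\in P_\delta$.
By Kuratowski--Ulam, $g^{-1}P$ is comeager in $Z$ for some $g$, and the claim follows.

\medskip
Consequently some $P_\delta$ is comeager in a nonempty open set $U\subseteq U_0$.
By \eqref{eq:open}, a $\delta$-chain in $A\cap P_\delta$ stays in one $F$-class.
By \eqref{eq:small}, its endpoints are within $\epsilon$ of each other.
So $A\cap P_\delta$ is $(\epsilon,\delta)$-grainy and comeager in $U$, and Lemma~\ref{lem:generic} applies.
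\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It remains to build the reduction.
The following lemma turns a sufficiently nontrivial homomorphism into one.

\begin{lemma}\label{lem:myc}
Let $F\supseteq\Ethree$ be an equivalence relation on $2^\N$ such that $F\cap D_k$ is meager in $D_k$ for every $k$.
Then there is a continuous reduction of $\Ethree$ to $F$.
\end{lemma}

\begin{proof}
Choose dense relatively open sets $R_{k,n}\subseteq D_k$, decreasing in $n$, with $F\cap\bigcap_nR_{k,n}=\emptyset$.
We recursively partition $\N$ into consecutive nonempty finite intervals $I_n$, and choose $u_n^0,u_n^1\in2^{I_n}$ that agree on $I_n\cap N_{<k(n)}$, so that
\[
(a,b)\in D_{k(n)},\quad a\res I_n=u_n^0,\quad b\res I_n=u_n^1\quad\Longrightarrow\quad(a,b)\in R_{k(n),n}.
\]
This is possible because there are only finitely many choices for the restriction of $(a,b)$ to the earlier intervals.
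We treat these choices in turn, each time extending the two words by using that $R_{k(n),n}$ is dense and open in $D_{k(n)}$.
Put $\psi(a)=\bigcup_nu_n^{a(n)}$.

The sequences $\psi(a)$ and $\psi(b)$ can differ on $I_n\cap N_j$ only if $a(n)\ne b(n)$ and $k(n)\le j$.
Hence $\psi$ maps $\Ethree$-related pairs to $\Ethree$-related pairs, and maps pairs in $D_k$ to pairs in $D_k$.

Suppose that $(a,b)\notin\Ethree$, and let $k$ be least such that $a$ and $b$ differ infinitely often on $N_k$.
A finite change of $b$ does not affect the $F$-class of $\psi(b)$, so we may assume that $(a,b)\in D_k$.
By symmetry, we may also assume that $a(n)=0$ and $b(n)=1$ for infinitely many $n\in N_k$.
For each such $n$ we have $(\psi(a),\psi(b))\in R_{k,n}$.
Therefore $(\psi(a),\psi(b))\notin F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}(c)]
Let $x$ be stormy and grainy.
We may replace $X$ by $\overline{[x]}$.
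For each $k$, choose $\delta_k>0$ and a $(2^{-k},\delta_k)$-grainy open neighborhood $W_k$ of $x$.
Then choose $\eta_k>0$ such that every neighborhood of $x$ contains a point $y$ with $\eta_k<\rho(x,y)<\delta_k$.
Fix a complete compatible metric $d_X$ on $X$.

\medskip
{\bf (I)}.
We recursively choose open neighborhoods $U_n$ of $x$ and elements $g_n\in G$.
Writing $g_t=g_0^{t(0)}\cdots g_{n-1}^{t(n-1)}$ for $t\in2^n$, we require that
\begin{enumerate}
\item[(i)] $U_n\subseteq W_n$, and $g_tU_n$ has $d_X$-diameter at most $2^{-n}$ for every $t\in2^n$,
\item[(ii)] $\overline{U_{n+1}}\cup g_n\overline{U_{n+1}}\subseteq U_n$,
\item[(iii)] $\eta_{k(n)}<\ell_{g_n}(z)<\delta_{k(n)}$ for all $z\in U_{n+1}$.
\end{enumerate}
Start with any $U_0$ that satisfies (i).
Given $U_n$, the choice of $\eta_{k(n)}$ provides $g_n$ with $g_nx\in U_n$ and $\eta_{k(n)}<\ell_{g_n}(x)<\delta_{k(n)}$.
Since the action and $\ell_{g_n}$ are continuous, every sufficiently small open $U_{n+1}\ni x$ works.

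Let $\varphi(a)$ be the unique point of $\bigcap_ng_{a\res n}U_n$.
The map $\varphi:2^\N\to X$ is continuous, and $\varphi(a)=\lim_ng_{a\res n}x$.
Suppose that $a$ and $b$ differ only at $n$, with $a(n)=0$, and put $t=a\res n$.
Then $\varphi(a)=g_tz$ for some $z\in U_{n+1}$.
Since $g_{b\res m}=g_tg_ng_t^{-1}g_{a\res m}$ for all $m>n$, we have $\varphi(b)=g_tg_nz$.
As $g_t$ is an isometry, (iii) gives
\begin{equation}\label{eq:edge}
\eta_k<\rho(\varphi(a),\varphi(b))<\delta_k\quad\text{whenever $a$ and $b$ differ at exactly one place, which lies in $N_k$.}
\end{equation}
Let $F$ be the Borel equivalence relation $(\varphi\times\varphi)^{-1}(E)$.
We verify the assumptions of Lemma~\ref{lem:myc}.

\medskip
{\bf (II)}.
We show that $\Ethree\subseteq F$.
First suppose that $a$ and $b$ differ only on a finite subset of $N_k$.
Pass from $a$ to $b$ by changing one place at a time.
All sequences on the way extend $a\res k$, because $\min N_k\ge k$.
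By (i) and \eqref{eq:edge}, their images form a $\delta_k$-chain in the $(2^{-k},\delta_k)$-grainy set $g_{a\res k}W_k$.
Hence $\rho(\varphi(a),\varphi(b))\le2^{-k}$.

Now let $(a,b)\in\Ethree$, and let $a_k$ agree with $b$ on $N_{<k}$ and with $a$ elsewhere.
Then $a_0=a$ and $\rho(\varphi(a_k),\varphi(a_{k+1}))\le2^{-k}$.
So $\varphi(a_k)$ converges in $\rho$ to a point of $[\varphi(a)]$.
This point is $\varphi(b)$, because $a_k\to b$ and $\varphi$ is continuous.

\medskip
{\bf (III)}.
We show that $F\cap D_k$ is meager in $D_k$.
By Kuratowski--Ulam, it suffices to show that every $F$-class is meager in every $D_k$-class $Q$.
Since orbits are $\rho$-separable, an $F$-class is covered by countably many Borel sets of the form $S=\varphi^{-1}(B(y,\eta_k/2))$.
If $S$ were nonmeager in $Q$, it would be comeager in a nonempty basic clopen subset of $Q$.
For large $n\in N_k$, changing the $n$th place is a homeomorphism of that subset.
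So $S$ would contain two sequences that differ exactly at $n$, contrary to the lower bound in \eqref{eq:edge}.

\medskip
Lemma~\ref{lem:myc} gives a continuous reduction $\psi$ of $\Ethree$ to $F$, and $\varphi\circ\psi$ reduces $\Ethree$ to $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:bounded} gives (1)$\Rightarrow$(2), including the last sentence of the theorem.
Proposition~\ref{prop:noE3} gives (2)$\Rightarrow$(3).
Suppose that (1) fails, and equip $X$ with an adapted topology by Lemma~\ref{lem:adapted}.
By Theorem~\ref{thm:points}, some point is stormy, this point is also grainy, and therefore $\Ethree\le_BE^X_G$.
So (3) fails.
\end{proof}

\section{Remarks}

The same tools recover the characterization of classification by countable structures in \cite[Theorem~1.3]{Grebik}.
This was not needed above.
In our terminology, \emph{Property (IC)} says that for every $\epsilon>0$ the space $X$ is a countable union of Borel sets, each of which is $(\epsilon,\delta)$-grainy for some $\delta>0$.

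\begin{theorem}
Let $G$ be a tsi Polish group and let $X$ be a Polish $G$-space such that $E^X_G$ is Borel and the topology is adapted.
Then the following are equivalent:
\begin{enumerate}
\item[(A)] $E^X_G$ is classifiable by countable structures,
\item[(B)] every point is grainy,
\item[(C)] Property (IC) holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(A)$\Rightarrow$(B) is Theorem~\ref{thm:points}(b).
(C)$\Rightarrow$(B) follows from Lemma~\ref{lem:generic} and the Baire category theorem in $\overline{[x]}$.

For (B)$\Rightarrow$(C), fix $\epsilon>0$.
Let $A_{i,m}$ be the set of $x\in O_i$ such that every $2^{-m}$-chain in $O_i$ that starts at $x$ ends at distance at most $\epsilon$ from $x$.
This set is $(\epsilon,2^{-m})$-grainy, and it is relatively closed in $O_i$ because the topology is adapted.
By (B), these sets cover $X$.

For (B)$\Rightarrow$(A) we use local orbits, as in \cite{HjorthBook}.
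Let $\mathcal M_x$ be the structure whose elements are the triples $(i,m,L)$, where $L$ is a class of the relation on $O_i\cap[x]$ of being joined by a $2^{-m}$-chain in $O_i$.
Unary predicates record $i$ and the rationals $q$ with $\diam L<q$.
A binary relation records whether $L\cap L'\ne\emptyset$.
The structure depends only on $[x]$.
Each $L$ is $\rho$-open, so it meets $\Gamma x$, and chains between points of $\Gamma x$ can be perturbed into $\Gamma x$.
Thus $\mathcal M_x$ is countably infinite, and naming its elements by triples $(i,m,\gamma)$ with $\gamma\in\Gamma$ gives a copy on $\N$ that is Borel in $x$.

Suppose that $\mathcal M_x\cong\mathcal M_y$.
By (B), there are elements $(i_n,m_n,L_n)$ of $\mathcal M_x$ such that $x\in L_n$, the sets $O_{i_n}$ form a decreasing neighborhood base at $x$, and $\diam L_n\to0$.
Their images give sets $L_n'\subseteq O_{i_n}\cap[y]$ that pairwise intersect and satisfy $\diam L_n'\to0$.
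Any sequence $y_n\in L_n'$ is $\rho$-Cauchy in $[y]$ and converges to $x$.
Hence $x\in[y]$.
\end{proof}

The paper \cite{Grebik} also exhibits a basis for the relations that fail these conditions.
That result is not part of Theorem~\ref{thm:main}, and we do not reprove it.

\end{document}
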